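\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Fdot}{F_\bullet}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\NR}{N_{\mathbb R}}
\newcommand{\NH}{N_{\mathrm H}}

\title{Hermitian Solutions and the Congruence Modulo Four\\ in Schubert Calculus}
\author{Claude}
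\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hein, Sottile, and Zelenko showed that the numbers of real and complex solutions to a real osculating instance of a symmetric Schubert problem agree modulo four, provided that Lagrangian solutions occur in codimension at least two.
We remove the codimension hypothesis for every osculation type except one, in which there is a single pair of nonreal osculation points and its Schubert condition is a hook.
In particular, the congruence holds for all transverse real osculating instances of any symmetric Schubert problem with no repeated hook.
Our theorem accounts for the four problems in Hein's computations that exhibited the congruence without satisfying his conjectured criterion.

For the exceptional type, we determine the residue completely in codimension zero.
In codimension one, we show that it varies for some problems and is constant for others.
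The resulting criterion is the best possible among those depending only on the lengths of the real and nonreal Schubert conditions.
\end{abstract}

\section{INTRODUCTION}

Complex conjugation pairs the nonreal roots of a real polynomial, so the degree determines the parity of the number of real roots.
For most problems in enumerative geometry, this is the only congruence we know.
Schubert problems given by flags osculating a real rational normal curve have more structure.
If the osculation points are real, then so is every solution, by the Mukhin-Tarasov-Varchenko Theorem \cite{MTVa,MTVb}.
If some of the points form conjugate pairs, the number of real solutions varies, subject to lower bounds \cite{EG,MT,LP}.

In a large computation, Hein \cite{Hein} found a congruence modulo four between the numbers of real and complex solutions to many problems on $\Gr(k,\C^{2k})$ whose Young diagrams are symmetric.
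The main theorem of \cite[\S4.3]{Hein}, obtained with Sottile and Zelenko \cite{HSZ1}, gives this congruence when the instances having a Lagrangian solution form a set of codimension at least two.
The expected codimension is the integer $\delta$ for which the diagrams have $k+2\delta$ diagonal boxes in all, and Hein conjectured that $\delta\geq2$ suffices.
The conjecture is the subject of \cite{HSZ2}, where the congruence is obtained for $\delta\geq 2$ and arbitrary isotropic flags.
That is the strongest earlier result known to us.

The data suggest that codimension is not the whole explanation.
Of the 23 problems with $\delta\leq1$ tested in \cite[\S4.4]{Hein}, four exhibited the congruence.
Two of these are discussed again at the end of \cite{HSZ2}, where the congruence for them remains an observation.

We explain these examples using Hermitian solutions, which are those fixed by the composition of conjugation with the Lagrangian involution.
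A classical Sturm-type argument shows that a Hermitian plane meets exactly $k$ real osculating $k$-planes, counted by the dimension of the intersection.
Let $c$ be the number of diagonal boxes in the conditions at osculation points in the upper half-plane.
Then there are no Hermitian solutions unless $c=\delta$.
This leads to our main result, Theorem \ref{thm:main}.
Together with Theorems \ref{thm:fail} and \ref{thm:third}, it gives the following values for the number of nonreal solutions to a transverse instance.

\begin{center}
\begin{tabular}{|l||l|}\hline
{\bf Case} & {\bf Nonreal solutions modulo four}\\ \hline\hline
$c\neq1$, any $\delta$ & $0$\\ \hline
$c=1$, $\delta\geq2$ & $0$\\ \hline
$c=1$, $\delta=0$ & $2$ if the diagonal hooks at real points are distinct, otherwise $0$\\ \hline
$c=1$, $\delta=1$ & $0$ for some instances; whether $2$ occurs depends on the problem\\ \hline
\end{tabular}
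\end{center}

The first three rows determine the residue.
For the last row we prove a sufficient condition for each of the two behaviors, but we do not classify the problems that fall under it.

In Section \ref{sec:background}, we fix notation and recall the results that we use.
In Section \ref{sec:main}, we prove the congruence and apply it to Hein's examples.
In Section \ref{sec:hooks}, we study the case $c=\delta=1$ and show that the exceptions in our theorem are necessary.

\section{OSCULATING SCHUBERT CALCULUS}\label{sec:background}

\subsection{Schubert Problems}

Let $V$ be the space of complex polynomials in $x$ of degree less than $2k$, with conjugation acting on coefficients.
For $t\in\C$, let $F_i(t)\subset V$ consist of the multiples of $(x-t)^{2k-i}$, and let $F_i(\infty)$ consist of the polynomials of degree less than $i$.
The flags $\Fdot(t)$ osculate the curve $t\mapsto(x-t)^{2k-1}$, to which every real parametrized rational normal curve is equivalent.
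Regarding polynomials as binary forms gives an action of $\GL(2,\C)$ on $V$, which permutes these flags by M\"obius transformations of $t$.
For example, $(\rho_\epsilon f)(x):=f(x/\epsilon)$ satisfies $\rho_\epsilon\Fdot(t)=\Fdot(\epsilon t)$.

A partition $\lambda$ contained in the $k\times k$ square and a flag $\Fdot$ define the Schubert variety
\[X_\lambda\Fdot:=\{H\in\Gr(k,V)\mid \dim(H\cap F_{k+i-\lambda_i})\geq i\text{ for }i=1,\dotsc,k\}\]
of codimension $|\lambda|$.
We abbreviate $X_\lambda\Fdot(t)$ to $X_\lambda(t)$.
We write $\lambda^T$ for the transpose of $\lambda$, and $\lambda^\vee$ for its complement, $\lambda^\vee_i=k-\lambda_{k+1-i}$.
The \emph{length} $\ell(\lambda)$ is the number of boxes on the main diagonal.

A plane $H$ has \emph{position $\lambda$ at $t$} if it lies in the open Schubert cell of $X_\lambda(t)$.
In this case,
\begin{equation}\label{eq:length}
\dim(H\cap F_k(t))=\ell(\lambda)\,.
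\end{equation}
Position $\lambda$ at $0$ means that the numbers $k+\lambda_i-i$ are the orders of vanishing at $0$ of the nonzero elements of $H$.
Position $\lambda^\vee$ at $\infty$ means that the same numbers are their degrees.

A \emph{Schubert problem} is a list $\bl=(\lambda^1,\dotsc,\lambda^m)$ of nonempty partitions with $\sum|\lambda^i|=k^2$.
We write $d=d(\bl)$ for its number of solutions for general flags.
Distinct points $t_1,\dotsc,t_m\in\p^1$ give the \emph{osculating instance}
\[X=X_{\lambda^1}(t_1)\cap\dotsb\cap X_{\lambda^m}(t_m)\,.\]
It is \emph{real} if there is an involution $\tau$ of the indices with $t_{\tau(i)}=\overline{t_i}$ and $\lambda^{\tau(i)}=\lambda^i$.
We call $\tau$ the \emph{osculation type}.

\begin{proposition}[Eisenbud-Harris \cite{EH83}]\label{prop:EH}
An osculating instance is finite.
Each of its solutions has position exactly $\lambda^i$ at $t_i$, and has the empty partition as its position at every other point of\/ $\p^1$.
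\end{proposition}

Thus every solution $H$ has an intersection multiplicity $\mult(H)$, and these sum to $d$.
If the flags are moved slightly so that the intersection is transverse, then exactly $\mult(H)$ solutions lie near $H$.
We always count solutions with multiplicity.

\begin{theorem}[Mukhin-Tarasov-Varchenko \cite{MTVa,MTVb}]\label{thm:MTV}
An osculating instance with all $t_i\in\R\p^1$ is transverse, and its solutions are real.
\end{theorem}

By the action of $\GL(2,\C)$, an instance is transverse whenever its osculation points lie on a circle in $\p^1$.

\subsection{The Lagrangian Involution}

For $f,g\in V$, the polynomial
\begin{equation}\label{eq:form}
\langle f,g\rangle:=\sum_{j=0}^{2k-1}(-1)^{k+j}f^{(j)}g^{(2k-1-j)}
\end{equation}
is constant.
This defines a real symplectic form on $V$, which $\GL(2,\C)$ preserves up to scalars.
Let $H^\angle$ be the skew-orthogonal complement of $H$.
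The involution $\angle$ of $\Gr(k,V)$ commutes with conjugation and with $\GL(2,\C)$.
Osculating flags are \emph{isotropic}, meaning that $F_i^\angle=F_{2k-i}$, and for any isotropic flag $\angle$ carries $X_\lambda\Fdot$ to $X_{\lambda^T}\Fdot$.
These facts may be found in \cite{HSZ1}.

\begin{definition}
A plane $H\in\Gr(k,V)$ is \emph{Lagrangian} if $H^\angle=H$, and \emph{Hermitian} if $H^\angle=\overline H$.
\end{definition}

Any two of the properties real, Lagrangian, and Hermitian imply the third.

A partition is \emph{symmetric} if $\lambda=\lambda^T$, and a Schubert problem is symmetric if all of its partitions are.
By a \emph{hook of width $b$} we mean the symmetric partition $(b,1^{b-1})$, which has $2b-1$ boxes.
A symmetric partition $\lambda$ is a union of $\ell(\lambda)$ diagonal hooks.
Their widths $\lambda_i-i+1$, for $i\leq\ell(\lambda)$, are the \emph{widths of $\lambda$}, and we write $\|\lambda\|=(|\lambda|+\ell(\lambda))/2$ for their sum.
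Taking widths is a bijection from symmetric partitions to subsets of $\{1,\dotsc,k\}$.

The Lagrangian planes form the homogeneous space $\LG(V)$, of dimension $\binom{k+1}2$.
For $\lambda$ symmetric and $\Fdot$ isotropic, $Y_\lambda\Fdot:=X_\lambda\Fdot\cap\LG(V)$ is a Schubert variety of codimension $\|\lambda\|$ in $\LG(V)$.

\begin{definition}
For a symmetric Schubert problem $\bl$, we set
\[\delta:=\sum_i\|\lambda^i\|-\tbinom{k+1}2=\frac12\Bigl(\sum_i\ell(\lambda^i)-k\Bigr)
\qquad\text{and}\qquad L:=\int_{\LG(V)}\prod_i[Y_{\lambda^i}]\,,\]
so that $L=0$ unless $\delta=0$.
For a real osculating instance of $\bl$, let $c$ be the sum of $\ell(\lambda^i)$ over the points $t_i$ in the upper half-plane.
The \emph{real widths} are the widths of the partitions $\lambda^i$ with $t_i\in\R\p^1$, listed with repetition.
We write $\NR$ and $\NH$ for the numbers of real and Hermitian solutions.
\end{definition}

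The number of real widths is
\begin{equation}\label{eq:reallength}
\sum_{t_i\in\R\p^1}\ell(\lambda^i)=k+2\delta-2c\,.
\end{equation}
We have $c=1$ exactly when there is one conjugate pair of nonreal points and its condition is a hook.

Let $q_b\in H^*(\LG(V),\mathbb Z)$ be the Schubert class of the hook of width $b$, with $q_0=1$ and $q_b=0$ for $b>k$.

\begin{proposition}[Pragacz \cite{Pragacz}]\label{prop:Pragacz}
For $b\geq1$ and $\lambda$ symmetric with widths $w_1,\dotsc,w_\ell$,
\[q_b^2=2\sum_{j=1}^b(-1)^{j-1}q_{b+j}q_{b-j}
\qquad\text{and}\qquad [Y_\lambda]\equiv q_{w_1}\dotsb q_{w_\ell}\mod 2\,.\]
\end{proposition}

The congruence is the reduction of Pragacz's Giambelli formula.
That formula expresses $[Y_\lambda]$ as a Pfaffian whose entries are $q_{w_i}q_{w_j}$ modulo two, after appending a width $0$ if $\ell$ is odd, and a Pfaffian has an odd number of terms.
The class of a point has widths $1,\dotsc,k$, so we obtain the following.

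\begin{corollary}\label{cor:odd}
A monomial of top degree in $q_1,\dotsc,q_k$ has odd integral if and only if it is $q_1q_2\dotsb q_k$.
\end{corollary}

\subsection{Coordinates}

Let $P$ be the space of polynomials of degree less than $k$.
For $\phi\in P$ and $t\in\C$, let $I_t\phi$ be the unique element of $F_k(t)$ whose $k$th derivative is $\phi$.
We identify $V$ with $P\oplus P^*$ by the real isomorphism
\[f\longmapsto\bigl(f^{(k)},\ \psi\mapsto\langle f,I_0\psi\rangle\bigr)\,.\]
Then $F_k(0)=P$ and $F_k(\infty)=P^*$.
Since both are Lagrangian, the symplectic form becomes $\langle(\phi,\xi),(\psi,\zeta)\rangle=\xi(\psi)-\zeta(\phi)$.

A plane $H$ with $H\cap P^*=0$ is the graph $\{(\phi,S(\phi,\cdot))\mid\phi\in P\}$ of a bilinear form $S$ on $P$, which we regard as a matrix in the monomial basis.
The plane $H^\angle$ is the graph of $S^T$.
Thus $H$ is Hermitian if and only if $S$ is a Hermitian matrix.

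\begin{proposition}\label{prop:Gram}
For $t\in\C$, the plane $F_k(t)$ is the graph of $G_t(\phi,\psi):=\int_0^t\phi\psi\,dx$.
\end{proposition}

\begin{proof}
Put $f=I_t\phi$ and $g=I_0\psi$, and let $B(x)$ be the sum of the terms of (\ref{eq:form}) with $j<k$.
The derivative telescopes to $B'=-\phi\psi$.
Since $f$ vanishes to order at least $k$ at $t$, we have $B(t)=0$.
Since $g$ vanishes to order at least $k$ at $0$, we have $B(0)=\langle f,g\rangle$.
Hence $\langle f,g\rangle=\int_0^t\phi\psi\,dx$.
\end{proof}

\section{A CONGRUENCE WITHOUT THE CODIMENSION CONDITION}\label{sec:main}

Conjugation and $\angle$ generate a group of order four, which acts on the solutions to a real osculating instance of a symmetric problem and preserves multiplicities.
Nonreal solutions lie in orbits of size four unless they are Hermitian or Lagrangian.
We study these two kinds of solution in turn.

\subsection{Hermitian Solutions}

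The next statement computes the Maslov index of the loop $F_k(t)$.
Its proof is the monotonicity argument of symplectic Sturm theory, for which see \cite{Arnold}.
Related examples of osculating Lagrangian problems with no real solutions were given by Sottile \cite{So00}.

\begin{proposition}\label{prop:Sturm}
If $H$ is Hermitian, then
\[\sum_{t\in\R\p^1}\dim(H\cap F_k(t))=k\,.\]
\end{proposition}

\begin{proof}
For $t\in\C$, the plane $H$ meets $F_k(t)$ nontrivially only when $t$ is a root of its Wronskian.
The group $\GL(2,\R)$ preserves the set of Hermitian planes, so we may assume that $H\cap F_k(\infty)=0$.
Then $H$ is the graph of a Hermitian matrix $S$, and
\[\dim(H\cap F_k(t))=\dim\ker(G_t-S)\quad\text{for}\quad t\in\R\,.\]

If $s<t$, then $G_t-G_s$ is positive definite by Proposition \ref{prop:Gram}.
Therefore, the $k$ ordered eigenvalues of $G_t-S$ are continuous and strictly increasing functions of $t$.
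We also have $G_t=tD_tG_1D_t$, where $D_t$ is diagonal with entries $1,t,\dotsc,t^{k-1}$.
As $G_1$ is positive definite, each eigenvalue tends to $\pm\infty$ as $t\to\pm\infty$.
Thus each of the $k$ eigenvalues vanishes exactly once.
\end{proof}

\begin{corollary}\label{cor:noHerm}
Let $X$ be a real osculating instance of a symmetric Schubert problem.
\begin{itemize}
\item[(1)] If $c\neq\delta$, then $X$ has no Hermitian solution.
\item[(2)] If $c=\delta\geq1$, then some transverse instance of the same osculation type has no Hermitian solution.
\end{itemize}
\end{corollary}

\begin{proof}
For any solution $H$, Proposition \ref{prop:EH} and Equations (\ref{eq:length}) and (\ref{eq:reallength}) show that the sum in Proposition \ref{prop:Sturm} is $k+2\delta-2c$.
This proves (1).

For (2), let one conjugate pair approach a real point $s$ which is not an osculation point, keeping the other points fixed.
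Suppose there were Hermitian solutions along a sequence of such instances.
By compactness, they would have a Hermitian limit point $H$.
It would satisfy $H\cap F_k(s)\neq0$, as well as $\dim(H\cap F_k(t_i))\geq\ell(\lambda^i)$ for each real $t_i$.
The sum in Proposition \ref{prop:Sturm} would then be at least $k+1$, a contradiction.

The instances of type $\tau$ with no Hermitian solution thus form a nonempty open subset of the real locus of a real form of $(\p^1)^m$.
Such a set is Zariski dense.
Transversality is a Zariski open condition, nonempty by Theorem \ref{thm:MTV}, so one of these instances is transverse.
\end{proof}

\subsection{Lagrangian Solutions}

When $\delta=0$, a Lagrangian solution $H$ is an isolated point of a proper intersection of the varieties $Y_{\lambda^i}\Fdot(t_i)$ in $\LG(V)$.
We write $\mult_{\LG}(H)$ for its intersection multiplicity there, so these numbers sum to $L$.
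When $\delta\neq0$, we set $\mult_{\LG}(H):=0$.

\begin{proposition}\label{prop:mult}
If $H$ is a Lagrangian solution to an osculating instance of a symmetric Schubert problem, then $\mult(H)-\mult_{\LG}(H)$ is even and nonnegative.
In particular, a transverse osculating instance has exactly $L$ Lagrangian solutions.
\end{proposition}

\begin{proof}
Move the flags to nearby general isotropic flags.
As observed in \cite{So10}, the intersection in $\Gr(k,V)$ is then transverse; here this follows from Theorem \ref{thm:MTV}, since osculating flags are isotropic.
The involution $\angle$ permutes the $\mult(H)$ solutions near $H$, and its fixed points are the nearby points of the intersection in $\LG(V)$.
By Kleiman's Theorem \cite{Kleiman}, that intersection is either empty or generically transverse of dimension $-\delta$.
It is finite, so it is empty when $\delta\neq0$.
In every case there are $\mult_{\LG}(H)$ fixed points near $H$.
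\end{proof}

\begin{corollary}\label{cor:count}
If a real osculating instance of a symmetric Schubert problem has no real Lagrangian solution, then $d-\NR-\NH-L$ is a nonnegative multiple of four.
\end{corollary}

\begin{proof}
The real, Hermitian, and Lagrangian solutions form three disjoint sets, and the remaining solutions lie in orbits of size four.
The Lagrangian solutions come in conjugate pairs, and conjugation preserves both $\mult$ and $\mult_{\LG}$.
By Proposition \ref{prop:mult}, their number exceeds $L$ by a nonnegative multiple of four.
\end{proof}

\begin{proposition}\label{prop:L}
Suppose $\delta=0$ and $c\geq1$.
If $c=1$ and the real widths are distinct, then $L\equiv2\bmod4$.
Otherwise, $L\equiv0\bmod4$.
\end{proposition}

\begin{proof}
A conjugate pair whose condition $\lambda$ has widths $w_1,\dotsc,w_\ell$ contributes the factor
\[[Y_\lambda]^2\equiv q_{w_1}^2\dotsb q_{w_\ell}^2\mod4\]
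to the integrand of $L$, by Proposition \ref{prop:Pragacz}.
The pairs contribute $c$ squares $q_w^2$ in all, and each is divisible by two.
This settles the case $c\geq2$.

Suppose $c=1$, and let $b$ be the width of the hook at the nonreal points.
There are $k-2$ real widths $w_1,\dotsc,w_{k-2}$, and
\[L\equiv2\sum_{j=1}^b\int_{\LG(V)}q_{b+j}\,q_{b-j}\,q_{w_1}\dotsb q_{w_{k-2}}\mod4\,.\]
If a real width is repeated, then every integral is even by Corollary \ref{cor:odd}.
Otherwise, the real widths omit exactly two numbers $u<v$ from $\{1,\dotsc,k\}$, and $\delta=0$ gives $u+v=2b$.
The integral is then odd for $j=v-b$ and for no other $j$.
\end{proof}

\subsection{The Number of Real Solutions Modulo Four}

The results above suffice when $c\neq\delta$.
For $c=\delta\geq2$, we use the deformation argument of \cite{Hein,HSZ1} together with the idea from \cite{HSZ2} of deforming through isotropic flags.
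We keep the osculation type fixed, which allows us to work over a smooth base.

\begin{proposition}\label{prop:deform}
Let $\bl$ be a symmetric Schubert problem with $\delta\geq2$.
Among its real osculating instances of a given type $\tau$ with no real Lagrangian solution, $\NR$ is constant modulo four.
\end{proposition}

\begin{proof}
We may assume $d>0$.
Let $\Fl$ be the manifold of isotropic flags, and give $Z:=\Fl^m$ the real structure whose real points satisfy $\Fdot^{\tau(i)}=\overline{\Fdot^i}$.
Then $Z(\R)$ is a product of copies of $\Fl(\R)$ and $\Fl(\C)$.
These are homogeneous for the connected groups $\Sp(2k,\R)$ and $\Sp(2k,\C)$, so $Z(\R)$ is a connected manifold.

Let $\mathcal X\subset Z\times\Gr(k,V)$ be the closure of the family of solutions to the transverse instances.
The projection $\mathcal X\to Z$ is proper, and it is dominant and generically finite on every component.
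Hence the points with infinite fiber have codimension at least two in $Z$.
Near any other point the projection is a branched covering, and we weight the points of a fiber by their local degrees.
Over an osculating instance, this gives the solutions with their multiplicities.

The pairs consisting of a point of $Z$ and a Lagrangian solution form a fiber bundle over $\LG(V)$, whose fibers have codimension $\sum\|\lambda^i\|$ in $Z$.
Its dimension is $\dim Z-\delta$, so its image in $Z$ also has codimension at least two.
Let $U\subset Z(\R)$ be the open set over which the fiber of $\mathcal X$ is finite and has no real Lagrangian point.
The complement of $U$ lies in a real algebraic set of codimension at least two, so $U$ is connected.

It remains to see that the weighted number of real points is locally constant modulo four on $U$.
Let $y\in U$, and let $y'\in U$ be close to $y$.
Points over $y'$ near a nonreal point over $y$ are nonreal.
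The real points over $y$ form pairs $\{H,H^\angle\}$, whose members are neither Lagrangian nor Hermitian.
The same is true of the points over $y'$ near such a pair, so the nonreal ones among them lie in orbits of size four.
Thus each pair changes the real count by a multiple of four.
\end{proof}

We now give our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a real osculating instance of a symmetric Schubert problem.
If $c=\delta\geq2$, suppose that no solution is both real and Lagrangian, as is the case when $X$ is transverse.
\begin{itemize}
\item[(1)] If $(c,\delta)$ is neither $(1,0)$ nor $(1,1)$, then $\NR\equiv d\bmod4$.
\item[(2)] If $(c,\delta)=(1,0)$, then $\NR\equiv d+2\bmod4$ when the real widths are distinct, and $\NR\equiv d\bmod4$ when they are not.
\end{itemize}
\end{theorem}

\begin{proof}
The remark on transverse instances follows from Proposition \ref{prop:mult}.

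Suppose $c\neq\delta$.
By Corollary \ref{cor:noHerm}(1), there is no Hermitian solution, and so there is no real Lagrangian solution.
Corollary \ref{cor:count} gives $\NR\equiv d-L\bmod4$.
If $\delta\neq0$, then $L=0$.
If $\delta=0$, then $c\geq1$, and Proposition \ref{prop:L} gives the stated residue.

If $c=\delta=0$, then all osculation points are real, and $\NR=d$ by Theorem \ref{thm:MTV}.

Finally, suppose $c=\delta\geq2$.
Corollary \ref{cor:noHerm}(2) provides an instance of the same type with no Hermitian solution.
By Corollary \ref{cor:count}, its number of real solutions is congruent to $d$ modulo four.
Proposition \ref{prop:deform} transfers this congruence to $X$.
\end{proof}

An instance with $c=1$ exists exactly when some hook occurs twice in the list $\bl$.
This gives criteria that involve only the Schubert problem.

\begin{corollary}\label{cor:problem}
Let $\bl$ be a symmetric Schubert problem.
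\begin{itemize}
\item[(1)] If no hook occurs twice in the list $\bl$, then every transverse real osculating instance satisfies $\NR\equiv d\bmod4$.
\item[(2)] If $\delta=0$, then this congruence fails for some real osculating instance if and only if one may delete two equal hooks from $\bl$ so that the widths of the remaining partitions are all distinct.
\end{itemize}
\end{corollary}

\subsection{Examples}

We write partitions without commas, so that $321$ denotes $(3,2,1)$.

\begin{example}\label{ex:four}
The four problems with $\delta\leq1$ for which the congruence was observed in \cite[\S4.4]{Hein} are the following.
\begin{center}
\begin{tabular}{|c||c|c|}\hline
{\bf Problem} & $d$ & $\delta$\\ \hline\hline
$(311,311,21,21)$ & 8 & 0\\ \hline
$(321,321,21,1)$ & 8 & 1\\ \hline
$(311,22,22,21)$ & 4 & 1\\ \hline
$(321,321,22)$ & 2 & 1\\ \hline
\end{tabular}
\end{center}
In the first, an instance with $c=1$ has two equal real widths.
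The other three have no repeated hook.
Thus Theorem \ref{thm:main} proves the congruence for every real osculating instance of all four.

For the first problem, $L=\int q_3^2q_2^2=4$.
Corollaries \ref{cor:noHerm} and \ref{cor:count} show that $\NR$ is $0$ or $4$ whenever some osculation point is nonreal.
These are exactly the values that Hein observed.
\end{example}

The range $\delta\leq1$ of Theorem \ref{thm:main} depends on the flags being osculating.

\begin{example}
Consider $(321,321,22)$, and write $P=P_1\oplus P_2$, where $P_1$ has basis $1,x$ and $P_2$ has basis $x^2,x^3$.
The points of $X_{321}(0)\cap X_{321}(\infty)$ are the planes $E\oplus(E')^\perp\subset P\oplus P^*$, where each of $E,E'$ is the sum of a line in $P_1$ and a line in $P_2$.
Let $\Fdot$ be a real isotropic flag for which $F_4$ is the graph of
\[S=\begin{pmatrix}B&I\\ I&C\end{pmatrix},\qquad\text{where}\quad
B=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad
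C=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
The plane $E\oplus(E')^\perp$ lies in $X_{22}\Fdot$ if and only if $S(E,E')=0$.
If $e_1\in P_1$ and $e_2\in P_2$ span $E$, this forces $e_2$ to be proportional to $Be_1$, and $Ce_2$ to be proportional to $e_1$.
Since $CB$ has no real eigenvector, this isotropic instance has no real solution.
By Example \ref{ex:four}, every real osculating instance has two.
\end{example}

The congruences in \cite[\S4.3]{Hein} and \cite{HSZ2} are stated with multiplicities, without excluding real Lagrangian solutions.
The next example shows that some such proviso is needed when $c=\delta$.

\begin{example}
Let $k=3$ and $\bl=(22,1,1,1,1,1)$, so that $d=6$ and $\delta=2$.
The planes with position $22$ at $\infty$ are
\[H=\{(a\phi,\xi)\in P\oplus P^*\mid a\in\C,\ \xi(\psi)=as\}\,,\]
where $\phi,\psi$ are monic quadratics and $s\in\C$.
By Proposition \ref{prop:Gram}, $H$ lies in $X_1(t)$ if and only if $\int_0^t\phi\psi\,dx=s$.
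Place the five remaining conditions at the roots of $\int_0^t(x^2+1)^2dx$.
These are distinct and only one is real, so $c=2$.
The equations become $s=0$ and $\phi\psi=(x^2+1)^2$.
The two nonreal solutions $\phi=(x\pm\ii)^2$ are simple, as $\phi$ and $\psi$ are coprime there.
The only other solution is $\phi=\psi=x^2+1$, which is real and Lagrangian and must have multiplicity four.
Thus $\NR=4\not\equiv6\bmod4$.
\end{example}

\section{ONE PAIR OF HOOKS}\label{sec:hooks}

We turn to the case $c=\delta=1$.
The Schubert problem is $(\lambda^1,\dotsc,\lambda^r,\eta,\eta)$, where $\eta$ is the hook at the nonreal points, and there are $k$ real widths.
Let $b$ be the width of $\eta$ and $n:=2b-1$ its size.
A transverse instance has no Lagrangian solution, by Proposition \ref{prop:mult}.
Conjugation therefore acts freely on its Hermitian solutions, and Corollary \ref{cor:count} gives
\begin{equation}\label{eq:hookcase}
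\NH\equiv0\mod2\qquad\text{and}\qquad\NR\equiv d-\NH\mod4\,.
\end{equation}
By Corollary \ref{cor:noHerm}(2), some transverse instance has $\NR\equiv d\bmod4$.
The question is whether another has $\NH\equiv2\bmod4$.

\subsection{Four Points on a Circle}

When the osculation points lie on the imaginary axis, Theorem \ref{thm:MTV} turns conjugation into a holomorphic involution of the solutions.
Purbhoo has studied such holomorphic symmetries in \cite{Purbhoo}.
Here they allow us to count Hermitian solutions in cohomology.

\begin{proposition}\label{prop:circle}
Let $\mu$ and $\nu$ be symmetric partitions such that the widths of $\nu$ are obtained from those of $\mu$ by increasing one of them by $n$.
Then the number of Hermitian points of
\[A:=X_\mu(0)\cap X_\eta(\ii)\cap X_\eta(-\ii)\cap X_{\nu^\vee}(\infty)\]
is congruent to $2$ modulo four.
\end{proposition}

\begin{proof}
The instance $A$ is the image under $\rho_{\ii}$ of an instance with real osculation points.
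By Theorem \ref{thm:MTV}, it is transverse, and every $H\in A$ satisfies $\overline H=\rho H$, where $\rho:=\rho_{-1}$.
Thus its Hermitian points are its fixed points under the holomorphic involution $\theta(H):=\rho H^\angle$.
This involution exchanges $X_\eta(\ii)$ with $X_\eta(-\ii)$, and it transposes positions at $0$ and at $\infty$.

Let $\ell:=\ell(\mu)=\ell(\nu)$, so that $\ell(\nu^\vee)=k-\ell$.
Every $H\in A$ is the sum of an $\ell$-plane in $P$ and a $(k-\ell)$-plane in $P^*$.
Such a sum is fixed by $\theta$ if and only if it lies in the image of the embedding
\[j\colon\Gr(\ell,P)\longrightarrow\Gr(k,V)\,,\qquad E\longmapsto E\oplus(\rho E)^\perp\,.\]
The positions of $j(E)$ at $0$ and $\infty$ are symmetric, so they are determined by those orders and degrees which are at least $k$.
These come from $E$.
Therefore, $j(E)$ has position $\mu$ at $0$ exactly when the orders of vanishing of $E\subset P$ are the numbers $w-1$, for $w$ a width of $\mu$.
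It has position $\nu^\vee$ at $\infty$ exactly when the degrees of $E$ are the numbers $w-1$, for $w$ a width of $\nu$.
These conditions define two opposite Schubert cells in $\Gr(\ell,P)$.
Let $T$ be the intersection of their closures, which has dimension $\|\nu\|-\|\mu\|=n$.

The Hermitian points of $A$ are now the points of $j(T)\cap X_\eta(\ii)$.
By Proposition \ref{prop:EH}, they come from the intersection of the two open cells, where $T$ is smooth.
A tangent vector to $j(T)$ is fixed by $\theta$, so if it is tangent to $X_\eta(\ii)$, then it is also tangent to $X_\eta(-\ii)$.
It then vanishes, because $A$ is transverse.
Hence $j(T)$ meets $X_\eta(\ii)$ transversally, and
\[\NH=\int_Tj^*[X_\eta]\,.\]

Let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $\Gr(k,V)$.
The class of a hook is
\[[X_\eta]=\sum_{a=0}^{b-1}(-1)^ac_{b+a}(\mathcal Q)\,c_{b-1-a}(\mathcal S^*)\,.\]
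Let $\mathcal E$ be the tautological subbundle on $\Gr(\ell,P)$, let $y_1,\dotsc,y_\ell$ be the Chern roots of $\mathcal E^*$, and let $p_a:=\sum_iy_i^a$.
Since $j^*\mathcal S\cong\mathcal E\oplus(P/\mathcal E)^*$, the total Chern classes of $j^*\mathcal S^*$ and $j^*\mathcal Q$ both equal
\[\prod_{i=1}^\ell\frac{1+y_i}{1-y_i}\equiv1+2p_1+2p_2+\dotsb\mod4\,.\]
Only the term $a=b-1$ survives modulo four, so $j^*[X_\eta]\equiv2p_n\bmod4$.

The integral $\int_Tp_n$ is the coefficient of the Schur polynomial $s_\beta$ in $p_ns_\alpha$, where the numbers $\alpha_i+\ell-i+1$ are the widths of $\mu$ and the numbers $\beta_i+\ell-i+1$ are the widths of $\nu$.
Multiplying an alternant by $p_n$ gives the sum of the alternants obtained by raising one exponent by $n$.
Thus the coefficient is $\pm1$, and $\NH\equiv2\bmod4$.
\end{proof}

\subsection{Failure of the Congruence via Degeneration}

We pass to more osculation points by letting the nonreal pair approach a real osculation point.
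This degeneration is familiar from the theory of limit linear series \cite{EH86,Speyer}, and we include the short argument that we need.

\begin{theorem}\label{thm:fail}
Suppose $c=\delta=1$, and suppose the $k$ real widths take exactly $k-1$ distinct values.
Then there are transverse real osculating instances of this type with $\NR\equiv d\bmod4$, and others with $\NR\equiv d+2\bmod4$.
\end{theorem}

\begin{proof}
We have already seen that the first residue occurs.
Let $u$ be the repeated real width, and let $v\in\{1,\dotsc,k\}$ be the missing one.
Since $\delta=1$, we have $u-v+2b=1$, so $v=u+n$.
The width $u$ belongs to two different entries of the list, and we take one of them to be $\lambda^1$.
Fix distinct nonzero real numbers $t_2,\dotsc,t_r$, and set
\[\Omega:=X_{\lambda^1}(0)\cap X_\eta(\ii)\cap X_\eta(-\ii)\qquad\text{and}\qquad
\Omega':=X_{\lambda^2}(t_2)\cap\dotsb\cap X_{\lambda^r}(t_r)\,.\]
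For $\epsilon>0$, the intersection $X^\epsilon:=\rho_\epsilon\Omega\cap\Omega'$ is a real osculating instance with nonreal points $\pm\epsilon\ii$.
For each partition $\nu$ of size $|\lambda^1|+2n$, let
\[A_\nu:=\Omega\cap X_{\nu^\vee}(\infty)\qquad\text{and}\qquad B_\nu:=X_\nu(0)\cap\Omega'\,.\]
Both are transverse by Theorem \ref{thm:MTV}, and Poincar\'e duality gives $d=\sum_\nu\#A_\nu\cdot\#B_\nu$.

We label the points of $X^\epsilon$ by the pairs in $\bigcup_\nu A_\nu\times B_\nu$.
Fix $\nu$, and let $J$ be the set of numbers $k+\nu_i-i$.
Consider the affine chart of planes spanned by polynomials
\[x^a+\sum_{e\notin J}y_{ae}x^e\,,\qquad a\in J\,.\]
Let $y^+$ denote the coordinates with $e>a$, and $y^-$ those with $e<a$.
The open cells of $X_\nu(0)$ and $X_{\nu^\vee}(\infty)$ are given by $y^-=0$ and $y^+=0$ respectively.
Write $\epsilon\cdot y$ for the result of multiplying each $y_{ae}$ by $\epsilon^{|a-e|}$.
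Then $\rho_\epsilon(\epsilon\cdot y^+,y^-)=(y^+,\epsilon\cdot y^-)$, and this plane lies in $X^\epsilon$ if and only if
\begin{equation}\label{eq:glue}
(\epsilon\cdot y^+,y^-)\in\Omega\qquad\text{and}\qquad(y^+,\epsilon\cdot y^-)\in\Omega'\,.
\end{equation}
By Proposition \ref{prop:EH}, the solutions of (\ref{eq:glue}) at $\epsilon=0$ are the pairs $(K,K')\in A_\nu\times B_\nu$, and $K,K'$ are smooth points of the Schubert varieties involved.
Near such a pair, (\ref{eq:glue}) is a system of $k^2$ equations in $k^2$ variables.
At $\epsilon=0$ its Jacobian is block diagonal, and the blocks are invertible since $A_\nu$ and $B_\nu$ are transverse.
The implicit function theorem gives $H_\epsilon\in X^\epsilon$ with
\[(\rho_\epsilon^{-1}H_\epsilon,\,H_\epsilon)\longrightarrow(K,K')\quad\text{as}\quad\epsilon\to0\,.\]
For small $\epsilon$, these are $d$ distinct solutions.
Thus they are all of the solutions, and $X^\epsilon$ is transverse.

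The continuous involution $H\mapsto\overline H{}^\angle$ preserves $X^\epsilon$ and commutes with $\rho_\epsilon$, so it acts on the labels componentwise.
Hence $H_\epsilon$ is Hermitian if and only if $K$ and $K'$ are, and
\[\NH(X^\epsilon)=\sum_\nu\NH(A_\nu)\,\NH(B_\nu)\,.\]
A Hermitian plane has symmetric position at $0$, so only symmetric $\nu$ contribute.
By Corollary \ref{cor:noHerm}(1), we may also assume that $B_\nu$ has $\delta=0$, which means $\ell(\nu)=\ell(\lambda^1)$.
Then $A_\nu$ has $c=\delta=1$, and $\NH(A_\nu)$ is even by (\ref{eq:hookcase}).

The points of $B_\nu$ are real, so its Hermitian points are its Lagrangian points.
By Propositions \ref{prop:mult} and \ref{prop:Pragacz} and Corollary \ref{cor:odd}, their number is odd exactly when the widths of $\nu,\lambda^2,\dotsc,\lambda^r$ are $1,\dotsc,k$.
This happens for a single $\nu$, obtained from $\lambda^1$ by replacing the width $u$ with $u+n$.
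Proposition \ref{prop:circle} now gives $\NH(X^\epsilon)\equiv2\bmod4$, and (\ref{eq:hookcase}) completes the proof.
\end{proof}

The criterion $\delta\geq2$ of \cite{Hein,HSZ2} depends only on $k$ and the lengths of the partitions.
Among criteria using these data and the osculation type, Theorem \ref{thm:main}(1) cannot be improved.

\begin{corollary}\label{cor:sharp}
Fix $k$, an osculation type, and the lengths $\ell(\lambda^1),\dotsc,\ell(\lambda^m)$ of some symmetric Schubert problem admitting that type.
The congruence $\NR\equiv d\bmod4$ holds for all transverse real osculating instances of all symmetric problems with these data if and only if $(c,\delta)$ is neither $(1,0)$ nor $(1,1)$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}(1).
Suppose $(c,\delta)=(1,0)$.
Then $k\geq3$, since two equal hooks cannot have four boxes in all.
Take the nonreal hook to have width $2$, and distribute the $k-2$ widths in $\{1,\dotsc,k\}\setminus\{1,3\}$ among the real conditions according to their lengths.
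This gives a Schubert problem, and the congruence fails by Theorem \ref{thm:main}(2).

Suppose $(c,\delta)=(1,1)$.
There are at least two real conditions, since a partition of length $k$ fills the square.
Take the nonreal hook to have width $1$, and distribute the $k$ widths $1,1,3,4,\dotsc,k$ so that the two copies of $1$ go to different real conditions.
This again gives a Schubert problem, and Theorem \ref{thm:fail} applies.
\end{proof}

\subsection{Congruence via a Third Involution}

In the computations of \cite{Hein}, the congruence failed for every problem with $\delta=1$ and a repeated hook.
One might expect this to persist, which would complete Corollary \ref{cor:problem} to a simple classification.
It does not.

\begin{theorem}\label{thm:third}
Let $k>2$, and let $(\mu,\mu,\eta,\eta)$ be a symmetric Schubert problem in which $\eta$ is a hook and $\delta=1$.
Every transverse real osculating instance satisfies $\NR\equiv d\bmod4$.
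\end{theorem}

\begin{proof}
We have $\ell(\mu)=k/2>1$.
By Theorem \ref{thm:main}, we need only treat instances with $\mu$ at real points and $\eta$ at nonreal points.
After applying an element of $\GL(2,\R)$, the instance is
\[X(z):=X_\mu(0)\cap X_\mu(\infty)\cap X_\eta(z)\cap X_\eta(1/z)\]
with $|z|=1$.
The real involution $(\iota f)(x):=x^{2k-1}f(1/x)$ carries $\Fdot(t)$ to $\Fdot(1/t)$.
The group $\{1,\angle,\iota,\iota\angle\}$ therefore acts on $X(z)$ for every $z\neq0,\pm1,\infty$, and it preserves the set of Hermitian planes.
By (\ref{eq:hookcase}), it suffices to show that it acts freely on the Hermitian solutions.
We already know that $\angle$ has no fixed point.

A M\"obius transformation taking $\R\p^1$ to the unit circle turns conjugation into $H\mapsto\iota\overline H$.
Thus Proposition \ref{prop:Sturm} gives the implication
\begin{equation}\label{eq:unit}
H^\angle=\iota\overline H\quad\Longrightarrow\quad\sum_{|t|=1}\dim(H\cap F_k(t))=k\,.
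\end{equation}
A Hermitian solution fixed by $\iota$ would satisfy the hypothesis of (\ref{eq:unit}).
By Proposition \ref{prop:EH}, its sum would be $2$, which is not $k$.
So there is no such solution.

The values of $z$ for which $X(z)$ is transverse form a nonempty Zariski open subset of $\p^1$, which is connected.
The solutions form a covering space of this set, and $\iota\angle$ is a deck transformation.
Its number of fixed points in $X(z)$ is therefore constant, and we may compute it at $z=2$.
There all solutions are real by Theorem \ref{thm:MTV}, so a fixed point would satisfy the hypothesis of (\ref{eq:unit}).
No osculation point of $X(2)$ lies on the unit circle, so the sum would be $0$.
Hence $\iota\angle$ has no fixed point, and the action is free.
\end{proof}

\begin{example}
Let $k=6$, $\mu=54321$, and $\eta=21$.
Then $\delta=1$, and the skew diagram $\mu^\vee/\mu$ consists of six boxes, no two in a common row or column.
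Thus $d=\binom63\cdot2\cdot2=80$.
Although the hook $\eta$ is repeated, the number of real solutions to every transverse real osculating instance is divisible by four.
\end{example}

\section{SUMMARY}

In Section \ref{sec:main}, we showed that a real osculating instance of a symmetric Schubert problem can have Hermitian solutions only when $c=\delta$.
Combining this with a calculation in the cohomology of the Lagrangian Grassmannian, we determined the number of real solutions modulo four for every transverse instance outside the case $c=\delta=1$.
The codimension condition $\delta\geq2$ is needed only when the nonreal conditions are a single pair of hooks.

In Section \ref{sec:hooks}, we showed that for $c=\delta=1$ the residue is in general not determined by the Schubert problem and the osculation type.
Theorem \ref{thm:fail} gives problems for which it varies, and Theorem \ref{thm:third} gives problems for which it does not.
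These theorems do not cover every such problem.
For instance, Hein's data show both residues for $(21,21,1,1,1)$ with the two conditions $21$ at the nonreal points, where the real widths are $1,1,1$.
It remains open to determine all problems with $c=\delta=1$ for which the residue is constant.

\end{document}
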